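\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GBtp}{(G/B)_{>0}}
\newcommand{\GBtnn}{(G/B)_{\geq0}}
\newcommand{\GPtnn}{(G/P)_{\geq0}}
\DeclareMathOperator{\Int}{int}
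\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Regularity by shrinking arcs]{Regularity of totally nonnegative flag varieties by shrinking arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galashin, Karp, and Lam that the cells of a totally nonnegative partial flag variety $\GPtnn$ make it a regular CW complex. The proof uses neither the Poincar\'e conjecture, nor shellability, nor Kac--Moody groups. It shows moreover that every closed cell is semialgebraically homeomorphic to a ball.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a split real semisimple group $G$ with a standard parabolic subgroup $P$. The real variety $G/P$ contains Lusztig's totally nonnegative part $\GPtnn$~\cite{Lus94}, which Rietsch~\cite{Rie99,Rie06} partitioned into cells $\Pi^{>0}_{v,w}$. Williams~\cite{Wil07} conjectured that these cells form a regular CW complex, and Galashin, Karp, and Lam~\cite{GKL22} proved it. We give a new proof, with a slightly stronger conclusion.

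\begin{theorem}\label{thm:main}
The closure of any cell $\Pi^{>0}_{v,w}$ is a union of cells, and it admits a semialgebraic homeomorphism onto a closed ball that carries $\Pi^{>0}_{v,w}$ onto the interior. In particular, $\GPtnn$ is a regular CW complex.
\end{theorem}

Taking $G/P$ to be a Grassmannian gives the statement conjectured by Postnikov~\cite{Pos06}.

\begin{corollary}
The positroid cells make $\Gr_{\geq0}(k,n)$ a regular CW complex, and their closures are semialgebraic balls.
\end{corollary}

\subsection{History and motivation}
The first result of this kind concerned the monoid $U^-_{\geq0}$ of totally nonnegative lower unipotent elements. It was conjectured by Fomin and Shapiro~\cite{FS00}. Hersh~\cite{Her14} proved it by performing a long sequence of explicit collapses on the boundary of a simplex. We recover it along the way; see Remark~\ref{rmk:Hersh}.

\begin{corollary}[\cite{Her14}]\label{cor:Hersh}
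The Bruhat decomposition induces a regular CW structure on the link of $1$ in $U^-_{\geq0}$.
\end{corollary}

For $\GPtnn$, Williams~\cite{Wil07} showed that the face poset is thin and shellable, and Rietsch and Williams~\cite{RW10} showed that the closed cells are contractible. Galashin, Karp, and Lam~\cite{GKL22} described a neighborhood of each cell by means of an affine flag variety. They then recognized the closed cells as balls using shellability and the generalized Poincar\'e conjecture.

Bao and He found two further proofs, both of which also apply to Kac--Moody groups. In~\cite{BH24a} they obtain the local description from a product structure, and keep the topological part of~\cite{GKL22}. In~\cite{BH24b} they deduce the case of $G/P$ from that of $G/B$. There they prove by discrete Morse theory that certain projections have contractible fibers, and then invoke the cell-like approximation theorem, in the manner proposed for $U^-_{\geq0}$ by Davis, Hersh, and Miller~\cite{DHM19}. The shortest earlier route that we know is~\cite{BH24a} for $G/B$ followed by~\cite{BH24b}.

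The proof below uses none of these ingredients. It does not study the face poset or the neighborhoods of cells, and it does not assume Rietsch's theorems or any parametrization of her cells. From total positivity it takes three basic facts in~\cite{Lus94}. From topology it takes elementary properties of links in polyhedra and three general theorems on semialgebraic sets: triangulability, Hardt's triviality theorem, and the uniqueness of triangulations due to Shiota and Yokoi. The last of these is the deepest topological result that we use.

\subsection{Arcs, slices, and one extra generator}
Let $y_i(t)$, $i\in I$, be the Chevalley generators of $U^-$. For a reduced word $(i_1,\dots,i_n)$, we build the set of products $y_{i_1}(t_1)\cdots y_{i_n}(t_n)$, $t_j\geq0$, one letter at a time. Although the full product map has complicated fibers, the fibers of a single step are points and arcs. We show that shrinking a semialgebraic family of boundary arcs never changes a manifold. This already gives Corollary~\ref{cor:Hersh}.

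\begin{example}
In $\SL_3$, the entries of $y_1(t_1)y_2(t_2)y_1(t_3)$ below the diagonal are $t_1+t_3$, $t_2$, and $t_2t_3$. On the triangle $t_1+t_2+t_3=1$, $t_j\geq0$, the product map shrinks the edge $t_2=0$ to a point and is injective elsewhere. Its image is again a disk.
\end{example}

To reach $G/P$, embed it in $\PP(V)$ as the orbit of a highest weight line $\R\eta$, and adjoin one more generator $y_0(t)$, namely translation by $t\eta$. The same induction works in the group $V\rtimes U^-$ and produces manifolds there. A generic fiber of the projection of such a manifold to $U^-$ is again a manifold. We identify this fiber with the cone over a closed cell of $\GPtnn$. The apex lies on the boundary, and in the semialgebraic category this forces the base of the cone to be a ball.

\begin{remark}
Several of these ideas have precedents. Collapsing curves in the boundary of a ball is the method of~\cite{Her14}, and~\cite{DHM19,BH24b} approach regularity through fibers of maps. Theorem~\ref{thm:shrink} is a semialgebraic relative of the shrinking theorems of decomposition theory~\cite{Dav86} and of Cohen's theorem on piecewise linear maps with collapsible fibers~\cite{Coh67}. The generator $y_0$ plays a role like that of the extra Dynkin node in the thickening construction of Bao and He~\cite{BH22}. Proposition~\ref{prop:fact} is a closed and stratified version of a familiar description of the \emph{diamond} between two flags; cf.~\cite{GLW21}.
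\end{remark}

\subsection{Outline}
Section~\ref{sec:overview} states the two intermediate results, Theorems~\ref{thm:shrink} and~\ref{thm:words}. The first is proved in Section~\ref{sec:top}. Section~\ref{sec:prelim} collects what we need about $G/P$, and the second is proved in Section~\ref{sec:words}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:cells}. Section~\ref{sec:example} contains an example, and Section~\ref{sec:further} some questions.

\section{Overview of the proof}\label{sec:overview}

\subsection{Semialgebraic manifolds}
From now on, all spaces are semialgebraic subsets of Euclidean spaces, and all maps between them are continuous and semialgebraic. In particular, \emph{homeomorphism} and $\cong$ refer to semialgebraic homeomorphisms. Everything we construct is defined by a first-order formula, and so is semialgebraic by the Tarski--Seidenberg theorem. We put $\dim\emptyset=-1$.

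\begin{definition}
A \emph{ball} is a space homeomorphic to a closed simplex, and an \emph{arc} is a $1$-dimensional ball. An \emph{$m$-manifold} is a space $M$ covered by open subsets homeomorphic to $\R^m$ or to the half-space $\HH^m:=\{z\in\R^m\mid z_m\geq0\}$. We write $\partial M$ and $\Int M$ for its boundary and interior as a manifold. A point is its own interior.
\end{definition}

For a compact space $D$, let $\Cone(D):=\{0\}\cup\{(r,rx)\mid r>0,\ x\in D\}$.

\begin{theorem}\label{thm:shrink}
Let $M$ be a compact manifold and $f:M\to X$ a surjective map. Suppose that each fiber of $f$ is either a point or an arc contained in $\partial M$. Then $X\cong M$, and $f(\Int M)=\Int X$.
\end{theorem}

\subsection{Admissible words}
We use the standard notation recalled in Section~\ref{sec:pinnings}. Let $\Gamma:=V\rtimes U^-$, with product $(\xi,u)(\xi',u')=(\xi+u\xi',uu')$. As a space, $\Gamma$ is Euclidean. We identify $U^-$ with $\{0\}\times U^-$ and put $y_0(t):=(t\eta,1)$, so that
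\begin{equation}\label{eq:product}
g\,y_0(r)\,h=(rg\eta,\,gh)\qquad\text{for $g,h\in U^-$ and $r\in\R$.}
\end{equation}
There is a homomorphism $\deg:U^-\to\R$ with $\deg y_i(t)=t$ for all $i\in I$. The highest weight coordinate $\eta^*$ on $V$ is $U^-$-invariant, so $\deg(\xi,u):=\eta^*(\xi)+\deg u$ extends it to a homomorphism on $\Gamma$, and $\deg y_0(t)=t$.

For a word $\bi=(i_1,\dots,i_n)$ in the alphabet $I\sqcup\{0\}$, let $y_\bi(\bt):=y_{i_1}(t_1)\cdots y_{i_n}(t_n)$ and
\[
Y_\bi^{>0}:=y_\bi(\R_{>0}^n),\qquad Y_\bi^{\geq0}:=y_\bi(\R_{\geq0}^n),\qquad L_\bi:=Y_\bi^{\geq0}\cap\{\deg=1\}.
\]
Since $\deg y_\bi(\bt)=t_1+\dots+t_n$, each set $Y_\bi^{\geq0}\cap\{\deg\leq r\}$ is compact.

\begin{definition}
A word is \emph{admissible} if it has the form $\bb$ or $(\ba,0,\bb)$, where $\bb$ is a reduced word for some $b\in W$ and $\ba$ is a reduced word for some $a\in W^J$.
\end{definition}

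\begin{theorem}\label{thm:words}
Let $\bi$ be an admissible word of length $n\geq1$. Then $L_\bi$ is an $(n-1)$-dimensional ball with interior $L_\bi\cap Y_\bi^{>0}$, and $Y_\bi^{\geq0}$ is an $n$-manifold with interior $Y_\bi^{>0}$.
\end{theorem}

\subsection{Plan of the proof}
Theorem~\ref{thm:shrink} is proved by induction on the dimension of the family of arcs. Applying it once per letter gives Theorem~\ref{thm:words}. For the cell $\Pi_{v,w}^{>0}$ we take $a=w$ and $b=v^{-1}w_0$, and intersect $Y_\bi^{\geq0}$ with $V\times\{u\}$ for a generic totally positive $u\in U^-$.

\section{Topological results}\label{sec:top}

\subsection{Topological background}
We use the following three theorems.
\begin{enumerate}[label=(SA\arabic*),leftmargin=*]
\item\label{SA:tri} \cite[Theorem~9.2.1]{BCR98} A compact space is homeomorphic to a finite simplicial complex, in such a way that finitely many given closed subsets become subcomplexes.
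\item\label{SA:Hardt} \cite{Har80}, \cite[Theorem~9.3.2]{BCR98} Given a map $\varphi:M\to\R^k$ and a subset $A\subset M$, there is a finite partition of $\R^k$ with the following property. For each part $\sigma$ there are spaces $K\subset N$ and a homeomorphism
\begin{equation}\label{eq:trivial}
\theta:\sigma\times N\to\varphi^{-1}(\sigma)\quad\text{with}\quad \varphi(\theta(a,z))=a,\quad \theta(\sigma\times K)=A\cap\varphi^{-1}(\sigma).
\end{equation}
\item\label{SA:SY} \cite{SY84} Compact polyhedra that are semialgebraically homeomorphic are piecewise linearly (PL) homeomorphic.
\end{enumerate}
We also use the basic properties of the link of a point in a polyhedron~\cite[Chapter~2]{RS72}. It is a PL invariant; a link in a product is the join of the links in the factors; and a link in a PL ball or sphere is a PL ball or sphere. The empty set counts as a sphere.

Finally, a surjective map from a compact space is a quotient map, which gives:
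\begin{enumerate}[label=(Q),leftmargin=*]
\item\label{Q} If $M$ is compact and surjective maps $f:M\to X$ and $f':M\to X'$ have the same fibers, then $f=\phi\circ f'$ for a homeomorphism $\phi:X'\to X$.
\end{enumerate}

\subsection{Links}
Let $x$ be a point of a locally compact space $X$. Triangulate a compact neighborhood of $x$ so that $x$ is a vertex, and let $\Lk(x,X)$ be the link of this vertex.

\begin{lemma}\label{lem:link}
Up to PL homeomorphism, $\Lk(x,X)$ depends only on the homeomorphism type of the germ of $X$ at $x$.
\end{lemma}
\begin{proof}
Let $(X_1,x_1)\cong(X_2,x_2)$ be pointed compact polyhedra. We claim that the two links are PL homeomorphic. We may assume that $x_j$ is not isolated, since otherwise both links are empty. Fix $m>\dim X_j$ and attach an $m$-simplex to $X_j$ by identifying one of its vertices with $x_j$. By~\ref{SA:SY}, there is a PL homeomorphism between the resulting polyhedra. It matches the attached simplices, which are the loci of local dimension $m$. Hence it takes $X_1\setminus\{x_1\}$ onto $X_2\setminus\{x_2\}$, and by continuity $x_1$ to $x_2$. This proves the claim.

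Thus the link depends only on the pointed homeomorphism type of the chosen neighborhood. Two nested compact neighborhoods can be triangulated simultaneously by~\ref{SA:tri}, so they give the same link.
\end{proof}

An open star is homeomorphic to the cone over the link. Therefore $X$ is an $m$-manifold if and only if all its links are PL spheres or balls of dimension $m-1$, and the balls occur exactly at the boundary points.

\begin{lemma}\label{lem:manifolds}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $D$ is compact and $\Cone(D)$ is a manifold with $0$ in its boundary, then $D$ is a ball.
\item Let $M$ be a manifold, $A\subset M$ a subset, and $\varphi:M\to\R^k$ a map. There is a closed set $Z\subset\R^k$ with $\dim Z<k$ such that over each of the finitely many components $\sigma$ of $\R^k\setminus Z$ there is a homeomorphism~\eqref{eq:trivial} in which $N$ is a manifold, possibly empty. In particular, for $a\notin Z$ the fiber $\varphi^{-1}(a)$ is a manifold with boundary $\varphi^{-1}(a)\cap\partial M$.
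\end{enumerate}
\end{lemma}
\begin{proof}
(i): The link of $0$ in $\Cone(D)$ is a triangulation of $D$.

(ii): Let $Z$ be the complement of the union of the interiors in $\R^k$ of the parts given by~\ref{SA:Hardt}. It remains to see that $N$ is a manifold. It is locally compact, being homeomorphic to a closed subset of $M$. Let $z\in N$. The link of $(a,z)$ in the manifold $\sigma\times N$ is the $k$-fold suspension of $\Lk(z,N)$, so this suspension is a PL ball or sphere. Every compact polyhedron is the link of a pole in its own suspension. Taking links $k$ times, we find that $\Lk(z,N)$ is a PL ball or sphere of dimension $\dim M-k-1$.
\end{proof}

\subsection{Shrinking one arc}
Let $e_1$ be the first standard basis vector of $\R^m$.

\begin{lemma}\label{lem:flat}
Let $N$ be a compact $m$-manifold and $K\subset\partial N$ an arc. Then some open neighborhood of $K$ has a homeomorphism onto $\HH^m$ that takes $K$ to the segment $[-1,1]e_1$.
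\end{lemma}
\begin{proof}
Note that $m\geq2$. Choose a homeomorphism $\gamma:[0,1]\to K$. Given $t\in[0,1]$, triangulate $N$ so that $K$ is a subcomplex and $\gamma(t)$ is a vertex. The open star of $\gamma(t)$ is the cone over a ball, and it meets $K$ in the cone over one or two boundary points of that ball. Identify the ball with the unit hemisphere in $\HH^m$ so that these points lie in $\{\pm e_1\}$. This is possible because the M\"obius transformations of a round ball act doubly transitively on its boundary. We get a chart $\HH^m$ centered at $\gamma(t)$ in which $K$ appears as the axis $\R e_1$, or as half of it when $t\in\{0,1\}$.

For $|s|<1$, the map $z\mapsto z+s\max(0,1-|z|)e_1$ is a compactly supported homeomorphism of this chart. It preserves the axis and takes $0$ to $se_1$. Extend it to $N$ by the identity. Thus if $t\in(0,1]$ and $t'\in(0,1]$ is close enough to $t$, some homeomorphism of $N$ takes $\gamma([0,t])$ to $\gamma([0,t'])$. Since $(0,1]$ is connected, the same holds for all $t,t'\in(0,1]$. So a homeomorphism of $N$ takes $K$ to an arc $\gamma([0,t'])$ short enough to be a segment of the axis in the chart at $\gamma(0)$. An affine change of the first coordinate finishes the proof.
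\end{proof}

In such a chart, let $\kappa(z)$ be the point of $K=[-1,1]e_1$ nearest to $z$. Put
\begin{equation}\label{eq:squeeze}
\begin{aligned}
K(\eps)&:=\{z\in\HH^m\mid |z-\kappa(z)|\leq\eps\} &&(\eps\geq0),\\
c_\eps(z)&:=z-\max\bigl(0,\,1-|z-\kappa(z)|/\eps\bigr)\,\kappa(z) &&(\eps>0).
\end{aligned}
\end{equation}
The map $c_\eps$ preserves each line parallel to $e_1$ and is the identity outside $K(\eps)$. On each such line it is strictly increasing, except that it is constant on $K$. Indeed, on a line at distance $\rho$ from the axis, it multiplies $z_1$ by $\min(1,\rho/\eps)$ when $|z_1|\leq1$, and subtracts from $z_1$ a nonincreasing function of $z_1$ when $z_1\geq1$; and it is odd in $z_1$. Therefore $c_\eps$ maps $K(\eps)$ onto itself, preserves the boundary and the interior of $\HH^m$, and has $K$ as its only fiber with more than one point.

\subsection{Proof of Theorem~\ref{thm:shrink}}
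Let $\Sigma\subset X$ be the set of points whose fiber is an arc. We use induction on $k:=\dim\Sigma$. If $\Sigma$ is empty, then $f$ is a homeomorphism. Assume $k\geq0$.

\smallskip
\emph{Step 1: trivializing the generic arcs.} Noether normalization, applied to the Zariski closure of $\Sigma$, gives a linear map $p$ from the ambient space of $X$ to $\R^k$ that is finite-to-one on $\Sigma$. Apply Lemma~\ref{lem:manifolds}(ii) to $\varphi:=p\circ f$ and $A:=f^{-1}(\Sigma)$. We obtain a set $Z$ and, for each component $\sigma$ of its complement, a compact manifold $N$, a subset $K\subset N$, and a homeomorphism $\theta$.

For $a\in\sigma$, the set $\theta(\{a\}\times K)=f^{-1}(\Sigma\cap p^{-1}(a))$ is a union of finitely many fibers of $f$, each an arc in $\partial M$. These fibers are its connected components. Hence $K$ is a disjoint union of arcs $K_1,\dots,K_l\subset\partial N$, and
\begin{equation}\label{eq:fibers}
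\text{the arc fibers of $f$ in $\varphi^{-1}(\sigma)$ are the sets $\theta(\{a\}\times K_j)$, for $a\in\sigma$ and $1\leq j\leq l$.}
\end{equation}
Put $\delta(a):=\min(1,\dist(a,Z))$ for $a\in\R^k$, with $\delta=1$ if $Z$ is empty.

\smallskip
\emph{Step 2: removing the other arcs.} Define
\[
f_1(x):=\bigl(f(x),\ \delta(\varphi(x))\,x\bigr),\qquad M_1:=f_1(M),
\]
and let $f_2:M_1\to X$ be the first projection, so that $f=f_2\circ f_1$. The fibers of $f_1$ with more than one point are the fibers of $f$ over $\Sigma\cap p^{-1}(Z)$. This set has dimension at most $\dim Z<k$. By induction, $M_1\cong M$ and $f_1(\Int M)=\Int M_1$. Over $\R^k\setminus Z$ the map $f_1$ is a closed bijection, hence a homeomorphism, and over $Z$ the map $f_2$ is injective. Replace $M,f,\varphi,\theta$ with $M_1,f_2,p\circ f_2,f_1\circ\theta$. Then~\eqref{eq:fibers} still holds, and in addition
\begin{equation}\label{eq:injective}
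f^{-1}(f(x))=\{x\}\qquad\text{whenever $\varphi(x)\in Z$.}
\end{equation}

\smallskip
\emph{Step 3: shrinking the generic arcs.} We construct a map $c:M\to M$ with the same fibers as $f$. Let $c$ be the identity over $Z$, and over each component $\sigma$ for which $K$ is empty.

Fix any other component $\sigma$. Choose a chart around each $K_j$ by Lemma~\ref{lem:flat}, and choose $\eps_0>0$ such that the compact sets $K_j(\eps_0)\subset N$ are disjoint. For $0<\eps\leq\eps_0$, let $c_\eps:N\to N$ be given by~\eqref{eq:squeeze} on each $K_j(\eps)$ and by the identity elsewhere. The function
\[
E(a,\eps):=\frac{\eps}{\eps_0}+\max_{1\leq j\leq l}\ \diam f\bigl(\theta(\{a\}\times K_j(\eps))\bigr)
\]
is continuous on $\sigma\times[0,\eps_0]$, because $K_j(\eps)$ varies continuously in the Hausdorff metric. It is strictly increasing in $\eps$. We have $E(a,0)=0$ by~\eqref{eq:fibers}, and $E(a,\eps_0)\geq1$. So the equation $E(a,\eps(a))=\delta(a)$ defines a continuous semialgebraic function $\eps:\sigma\to(0,\eps_0]$. Set
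\[
c(\theta(a,z)):=\theta\bigl(a,c_{\eps(a)}(z)\bigr)\qquad\text{for $(a,z)\in\sigma\times N$.}
\]

This defines a semialgebraic function $c:M\to M$ that is continuous on the open set $\varphi^{-1}(\R^k\setminus Z)$. Since $c_\eps$ maps each $K_j(\eps)$ to itself, we have
\[
|f(c(x))-f(x)|\leq\delta(\varphi(x))\qquad\text{for all $x\in M$.}
\]
Suppose that $x_n\to x$ and $\varphi(x)\in Z$. The inequality gives $f(c(x_n))\to f(x)$. By~\eqref{eq:injective} and the compactness of $M$, we get $c(x_n)\to x$. Thus $c$ is continuous everywhere.

By construction, $c$ is surjective and $c(\Int M)=\Int M$. By~\eqref{eq:fibers} and~\eqref{eq:injective}, it has the same fibers as $f$. Now~\ref{Q} gives a homeomorphism $\phi:M\to X$ with $f=\phi\circ c$, and $f(\Int M)=\phi(\Int M)=\Int X$.\qed

\section{\texorpdfstring{$G/P$}{G/P}: preliminaries}\label{sec:prelim}

\subsection{Pinnings}\label{sec:pinnings}
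We identify groups and varieties with their sets of real points. Fix a pinning $(T,B,B^-,x_i,y_i;\,i\in I)$ of $G$ as in~\cite[Section~1]{Lus94}. Let $U^+\subset B$ and $U^-\subset B^-$ be the unipotent radicals, $T_{>0}$ the identity component of $T$, and $\alpha_i$ the simple roots. The Weyl group $W$ has simple reflections $s_i$, length function $\ell$, Bruhat order $\leq$, and longest element $w_0$. We write $\dot w\in G$ for a representative of $w\in W$. The maps $U^-\to G/B$, $g\mapsto gB$, and $U^+\to G/B$, $g\mapsto g\dot w_0B$, are open embeddings, and $U^-\cong\R^{\ell(w_0)}$.

Let $P\supset B$ correspond to $J\subset I$, and let $\pi:G/B\to G/P$ be the projection. Let $W_J:=\langle s_j\mid j\in J\rangle$, and let $W^J$ consist of the elements of $W$ with no reduced word ending in a letter of $J$. Every element of $W$ is a length-additive product of an element of $W^J$ and an element of $W_J$. The Bruhat decomposition of $G/P$ says that
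\begin{equation}\label{eq:Bruhat}
\pi\ \text{ restricts to a bijection }\ \bigsqcup_{a\in W^J}B\dot aB/B\ \to\ G/P.
\end{equation}

Choose a dominant character $\lambda$ of $T$ such that $\langle\alpha_i^\vee,\lambda\rangle=0$ exactly when $i\in J$. Let $V$ be the real irreducible $G$-module of highest weight $\lambda$, with highest weight vector $\eta$. We embed $G/P$ in $\PP(V)$ by $gP\mapsto[g\eta]$. We have $y_j(t)\eta=\eta$ for $j\in J$. Let $\eta^*$ be the linear function on $V$ that takes the value $1$ at $\eta$ and vanishes on the other weight spaces.

\subsection{Total positivity}
We need three results of Lusztig.
\begin{enumerate}[label=(TP\arabic*),leftmargin=*]
\item\label{TP:cells} \cite[2.7--2.9]{Lus94} If $\bi$ is a reduced word for $w\in W$, then $y_\bi$ is injective on $\R_{>0}^{\ell(w)}$. Its image $U^-(w)$ depends only on $w$ and lies in $B\dot wB$.
\end{enumerate}
Define $U^+(w)$ in the same way using the $x_i$, and put $U^\pm_{>0}:=U^\pm(w_0)$. These sets are stable under conjugation by $T_{>0}$.
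\begin{enumerate}[label=(TP\arabic*),leftmargin=*,start=2]
\item\label{TP:swap} \cite[2.11--2.12]{Lus94} We have $U^+_{>0}T_{>0}U^-_{>0}=U^-_{>0}T_{>0}U^+_{>0}$.
\item\label{TP:dual} \cite[Theorem~8.7]{Lus94} We have $U^-_{>0}B/B=U^+_{>0}\dot w_0B/B$.
\end{enumerate}

If $s_iw<w$, then $w$ has a reduced word starting with $i$. Hence~\ref{TP:cells} gives
\begin{equation}\label{eq:absorb}
y_i(\R_{>0})\,U^-(w)=U^-(\max(w,s_iw))\qquad\text{for $i\in I$ and $w\in W$.}
\end{equation}
So the monoid $U^-_{\geq0}$ generated by the $y_i(t)$, for $i\in I$ and $t\geq0$, equals $\bigsqcup_{w\in W}U^-(w)$, and $U^-(w)=U^-_{\geq0}\cap B\dot wB$. Every reduced word extends to one for $w_0$, so $U^-_{>0}$ is dense in $U^-_{\geq0}$.

\begin{definition}
Denote the set in~\ref{TP:dual} by $\GBtp$ and its closure by $\GBtnn$. Put $\GPtnn:=\pi(\GBtnn)$. For $v,w\in W$, let
\[
R_{v,w}^{>0}:=\GBtnn\cap(B^-\dot vB/B)\cap(B\dot wB/B),\qquad \Pi_{v,w}^{>0}:=\pi(R_{v,w}^{>0}).
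\]
These sets are empty unless $v\leq w$. The \emph{cells} of $\GPtnn$ are the sets $\Pi_{v,w}^{>0}$ with $w\in W^J$ and $v\leq w$.
\end{definition}

\subsection{Flags as factorizations}
For $u\in U^-_{>0}$, let $\hat u$ be the unique element of $U^+$ with $\hat u\dot w_0B=uB$. By~\ref{TP:dual}, it exists and lies in $U^+_{>0}$. It depends continuously on $u$. Let
\[
\Fact(u):=\{g\in U^-_{\geq0}\mid g^{-1}u\in U^-_{\geq0}\}.
\]
This set is compact, since it equals $C\cap uC^{-1}$ for the compact set $C:=U^-_{\geq0}\cap\{\deg\leq\deg u\}$.

\begin{proposition}\label{prop:fact}
Let $u\in U^-_{>0}$. The map $g\mapsto\hat u^{-1}gB$ takes $\Fact(u)$ onto $\GBtnn$. It takes $\{g\in U^-(w)\mid g^{-1}u\in U^-(v^{-1}w_0)\}$ onto $R_{v,w}^{>0}$, for all $v,w\in W$.
\end{proposition}
\begin{proof}
We repeatedly use that $B^-$ fixes the point $\dot w_0B$. Let $z\in U^-_{>0}$. By~\ref{TP:swap}, we can write $\hat uz=g\tau e$ with $g\in U^-_{>0}$, $\tau\in T_{>0}$, and $e\in U^+_{>0}$. Then $\hat u^{-1}gB=zB$, and
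\[
g^{-1}uB=g^{-1}\hat u\dot w_0B=g^{-1}\hat uz\dot w_0B=\tau e\dot w_0B\in\GBtp.
\]
Hence $g^{-1}u\in U^-_{>0}$, so $g\in\Fact(u)$. The image of $\Fact(u)$ therefore contains $\GBtp$. Being compact, it contains $\GBtnn$.

Conversely, let $u=gh$ with $g,h\in U^-_{\geq0}$. Suppose first that $g,h\in U^-_{>0}$. By~\ref{TP:swap}, we can write $g\hat h=e\tau z$ with $e\in U^+_{>0}$, $\tau\in T_{>0}$, and $z\in U^-_{>0}$. Then $uB=g\hat h\dot w_0B=e\dot w_0B$, so $e=\hat u$ and
\[
\hat u^{-1}gB=\hat u^{-1}g\hat hB=\tau zB\in\GBtp.
\]
In general, choose $g_n,h_n\in U^-_{>0}$ converging to $g,h$. By~\eqref{eq:absorb}, $u_n:=g_nh_n$ lies in $U^-_{>0}$. Since $u_n\to u$, we get $\hat u^{-1}gB=\lim\hat u_n^{-1}g_nB\in\GBtnn$.

It remains to locate $\hat u^{-1}gB$ in the two Bruhat decompositions. Since $\hat u\in B$, we have $\hat u^{-1}g\in B\dot wB$ if and only if $g\in U^-(w)$. Next, $\hat u^{-1}g=\hat u^{-1}uh^{-1}\in\dot w_0Bh^{-1}$ and $B^-\dot vB=\dot w_0B\dot w_0^{-1}\dot vB$. So $\hat u^{-1}g\in B^-\dot vB$ if and only if $h^{-1}\in B\dot w_0^{-1}\dot vB$, that is, $h\in U^-(v^{-1}w_0)$.
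\end{proof}

\section{Induction on admissible words}\label{sec:words}

\subsection{Strata}
By a \emph{stratum} we mean one of the following subsets of $\Gamma$:
\[
U^-(b)\quad(b\in W),\qquad Y(a,b):=U^-(a)\,y_0(\R_{>0})\,U^-(b)\quad(a\in W^J,\ b\in W).
\]
By~\ref{TP:cells}, the strata are exactly the sets $Y_\bi^{>0}$ with $\bi$ admissible.

\begin{lemma}\label{lem:strata}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Strata with different labels are disjoint. If $\bi$ is admissible of length $n$, then $y_\bi$ is injective on $\R^n_{>0}$, so $\dim Y_\bi^{>0}=n$.
\item If a word $\bj$ contains the letter $0$ at most once, then $Y_\bj^{>0}$ is a stratum.
\item If $\bi$ is admissible of length $n$, then $Y_\bi^{\geq0}$ is a union of strata, and each point of $Y_\bi^{>0}$ has only one preimage in $\R_{\geq0}^n$ under $y_\bi$.
\end{enumerate}
\end{lemma}
\begin{proof}
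(i): For the strata $U^-(b)$ this is~\ref{TP:cells}. Consider a point $(\xi,u)=(rg\eta,gh)$ of $Y(a,b)$, where $g\in U^-(a)$, $r>0$, and $h\in U^-(b)$. It is not in $U^-$, since $\eta^*(\xi)=r>0$. The vector $\xi$ determines $r$ and $gP$. Since $g\in B\dot aB$ and $a\in W^J$, it determines $gB$ by~\eqref{eq:Bruhat}, and hence $g$. Then $u$ determines $h$. By~\ref{TP:cells}, the elements $g$ and $h$ determine $a$, $b$, and the remaining parameters.

(ii): If $0$ does not occur, apply~\eqref{eq:absorb} repeatedly. Otherwise the same argument gives $Y_\bj^{>0}=U^-(a)\,y_0(\R_{>0})\,U^-(b)$ for some $a,b\in W$. Write $a=a'a''$ with $a'\in W^J$ and $a''\in W_J$, so that $U^-(a)=U^-(a')U^-(a'')$. The elements of $U^-(a'')$ fix $\eta$, so they commute with $y_0(r)$. Thus $Y_\bj^{>0}=Y(a',b')$, where $U^-(b')=U^-(a'')U^-(b)$ by~\eqref{eq:absorb}.

(iii): The map $y_\bi$ takes the open faces of $\R^n_{\geq0}$ onto the sets $Y_\bj^{>0}$, where $\bj$ runs over the subwords of $\bi$. These are strata by~(ii). A proper subword gives a stratum of dimension less than $n$, which is disjoint from $Y_\bi^{>0}$ by~(i).
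\end{proof}

\begin{lemma}\label{lem:cone}
For any nonempty word $\bi$, there is a homeomorphism $Y_\bi^{\geq0}\to\Cone(L_\bi)$ whose first coordinate is $\deg$ and which takes $Y_\bi^{>0}$ onto $\{(r,rx)\mid r>0,\ x\in L_\bi\cap Y_\bi^{>0}\}$.
\end{lemma}
\begin{proof}
Given $r>0$, choose $\tau\in T_{>0}$ with $\alpha_i(\tau)=r^{-1}$ for all $i\in I$. The automorphism $(\xi,u)\mapsto(r\lambda(\tau)^{-1}\tau\xi,\ \tau u\tau^{-1})$ of $\Gamma$ takes $y_i(t)$ to $y_i(rt)$ for all $i\in I\sqcup\{0\}$. So $y_\bi(r\bt)=y_\bi(r\bt')$ if and only if $y_\bi(\bt)=y_\bi(\bt')$.

Let $\Delta$ be the simplex of nonnegative vectors $\bt$ with sum $1$. It follows that the maps $(r,\bt)\mapsto y_\bi(r\bt)$ and $(r,\bt)\mapsto(r,r\,y_\bi(\bt))$ on $\R_{\geq0}\times\Delta$ have the same fibers. They induce the required bijection. By~\ref{Q}, it is a homeomorphism on each subset $\{\deg\leq r\}$, and hence everywhere.
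\end{proof}

\subsection{Proof of Theorem~\ref{thm:words}}
By Lemma~\ref{lem:cone}, the statement about $L_\bi$ implies the one about $Y_\bi^{\geq0}$. We prove the former by induction on $n$. If $n=1$, then $L_\bi$ is a point. Let $n\geq2$ and write $\bi=(i,\bi')$. The word $\bi'$ is admissible. By induction and Lemma~\ref{lem:cone},
\[
M:=Y_{\bi'}^{\geq0}\cap\{\deg\leq1\}
\]
is an $(n-1)$-dimensional ball with interior $Y_{\bi'}^{>0}\cap\{\deg<1\}$. Consider the surjective map
\[
f:M\to L_\bi,\qquad f(x):=y_i(1-\deg x)\,x.
\]
It takes $\Int M$ onto $L_\bi\cap Y_\bi^{>0}$. By Lemma~\ref{lem:strata}(iii), every fiber that meets $\Int M$ is a single point. By Theorem~\ref{thm:shrink}, it now suffices to show that every fiber is a point or an arc.

Let $z\in L_\bi$. The map $t\mapsto y_i(-t)z$ is a homeomorphism from
\[
S:=\{t\geq0\mid y_i(-t)z\in Y_{\bi'}^{\geq0}\}
\]
onto the compact set $f^{-1}(z)$. Suppose that $t_1<t_2$ lie in $S$. Then $y_i(-t_2)z\in Y_\bj^{>0}$ for some subword $\bj$ of $\bi'$. For every $t<t_2$, the point
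\[
y_i(-t)z=y_i(t_2-t)\cdot y_i(-t_2)z
\]
lies in $Y_{(i,\bj)}^{>0}$, which is a stratum by Lemma~\ref{lem:strata}(ii). Taking $t=t_1$ shows that this stratum meets $Y_{\bi'}^{\geq0}$. By Lemma~\ref{lem:strata}(i) and~(iii), it is then contained in $Y_{\bi'}^{\geq0}$. Hence $[t_1,t_2]\subset S$, and $S$ is a point or a closed interval.\qed

\begin{remark}\label{rmk:Hersh}
The link of $1$ in $U^-_{\geq0}$ is $U^-_{\geq0}\cap\{\deg=1\}$, and its cells are the sets $U^-(w)\cap\{\deg=1\}$ for $w\neq1$. Let $\bi$ be a reduced word for $w$. By Theorem~\ref{thm:words}, the cell of $w$ is the interior of the ball $L_\bi$, which is a union of cells by Lemma~\ref{lem:strata}(iii). This proves Corollary~\ref{cor:Hersh}.
\end{remark}

\section{From admissible words to closed cells}\label{sec:cells}

\subsection{Cells as slices of strata}
Fix $u\in U^-_{>0}$. For a subset $Y\subset\Gamma$, define its \emph{slice}
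\[
Y_u:=\{\xi\in V\mid \eta^*(\xi)=1,\ (\xi,u)\in Y\}.
\]
The map $\iota_u(\xi):=[\hat u^{-1}\xi]$ embeds the hyperplane $\{\eta^*=1\}$ in $\PP(V)$. By~\eqref{eq:product},
\[
Y(a,b)_u=\{g\eta\mid g\in U^-(a),\ g^{-1}u\in U^-(b)\},
\]
while the strata $U^-(b)$ have empty slices. So Proposition~\ref{prop:fact} gives
\begin{equation}\label{eq:slice}
\iota_u\bigl(Y(w,v^{-1}w_0)_u\bigr)=\Pi_{v,w}^{>0}\qquad\text{for all $v\in W$ and $w\in W^J$.}
\end{equation}

In particular, the cells are disjoint, by Lemma~\ref{lem:strata}(i). They also cover $\GPtnn$. Indeed, by Proposition~\ref{prop:fact} each point of $\GPtnn$ equals $\iota_u(g\eta)$ for some $g\in\Fact(u)$, and $(g\eta,u)=g\,y_0(1)\,(g^{-1}u)$ lies in a stratum by Lemma~\ref{lem:strata}(ii).

\subsection{Proof of Theorem~\ref{thm:main}}
Let $w\in W^J$ and $v\leq w$, and put $b:=v^{-1}w_0$. Choose reduced words $\bw$ and $\bb$ for $w$ and $b$, and let $\bi:=(\bw,0,\bb)$. By Theorem~\ref{thm:words}, $Y_\bi^{\geq0}$ is a manifold with interior $Y(w,b)$.

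Apply Lemma~\ref{lem:manifolds}(ii) to the projection $Y_\bi^{\geq0}\to U^-\cong\R^{\ell(w_0)}$. By~\ref{TP:cells}, $U^-_{>0}$ has dimension $\ell(w_0)$, so we can choose $u\in U^-_{>0}$ outside the exceptional set $Z$. Then
\[
F:=\{\xi\in V\mid(\xi,u)\in Y_\bi^{\geq0}\}
\]
is a manifold, and $\Int F=\{\xi\in V\mid(\xi,u)\in Y(w,b)\}$.

Since $v\leq w$, the word $\bw$ has a subword that is a reduced word for $v$. Followed by $\bb$, it becomes a reduced word for $w_0$. Hence $(0,u)\in Y_\bi^{\geq0}$. As $(0,u)\notin Y(w,b)$, we conclude that $0\in\partial F$.

Let $D:=(Y_\bi^{\geq0})_u=F\cap\{\eta^*=1\}$. It is compact, because $D\times\{u\}$ is a closed subset of $Y_\bi^{\geq0}$ on which $\deg$ is constant. By~\eqref{eq:product}, we have $F=\{0\}\cup\R_{>0}D\cong\Cone(D)$. Thus $D$ is a ball by Lemma~\ref{lem:manifolds}(i). Since $F\setminus\{0\}\cong\R_{>0}\times D$, its interior is
\[
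\Int D=D\cap\Int F=Y(w,b)_u.
\]

By~\eqref{eq:slice}, $\iota_u(D)$ is a ball in $\PP(V)$ with interior $\Pi_{v,w}^{>0}$. A ball is compact and its interior is dense in it, so $\iota_u(D)$ is the closure of $\Pi_{v,w}^{>0}$. Finally, $Y_\bi^{\geq0}$ is a union of strata by Lemma~\ref{lem:strata}(iii), so $\iota_u(D)$ is a union of cells by~\eqref{eq:slice}.\qed

\section{The case \texorpdfstring{$G=\SL_3$}{G = SL3}}\label{sec:example}
Let $G/P=\PP^2$, so that $J=\{2\}$, $V=\R^3$, and $\eta=e_1$. Then $\Gamma$ is the group of lower unitriangular $4\times4$ matrices, and $y_0,y_1,y_2$ are its Chevalley generators. The top cell has $(v,w)=(1,s_2s_1)$, and we may take $\bi=(2,1,0,1,2,1)$. Let $u:=y_1(1)y_2(1)y_1(1)$ and $g:=y_2(t_1)y_1(t_2)$ with $t_1,t_2>0$. We find
\[
u=\begin{pmatrix}1&0&0\\2&1&0\\1&1&1\end{pmatrix},\qquad
\hat u=\begin{pmatrix}1&1&1\\0&1&2\\0&0&1\end{pmatrix},\qquad
g^{-1}u=\begin{pmatrix}1&0&0\\2-t_2&1&0\\1-2t_1&1-t_1&1\end{pmatrix}.
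\]
The last matrix lies in $U^-_{>0}$ exactly when $1-2t_1>0$ and $1-t_2+t_1t_2>0$. Since $g\eta=(1,t_2,t_1t_2)$, we get
\[
Y(s_2s_1,w_0)_u=\{(1,p,q)\mid q>0,\ p>2q,\ 1-p+q>0\}.
\]
This is the open triangle whose vertices are the columns of $\hat u$. The map $\iota_u$ takes it onto the set of points of $\PP^2$ with positive coordinates, as~\eqref{eq:slice} predicts.

\section{Further directions}\label{sec:further}
Section~\ref{sec:cells} relies on the longest element $w_0$, so our argument does not cover the Kac--Moody flag varieties treated in~\cite{BH24a,BH24b}. It would be useful to have a substitute for Proposition~\ref{prop:fact} in that setting.

Theorem~\ref{thm:shrink} makes no reference to total positivity. One may ask whether it can also replace the Poincar\'e conjecture in the recent proofs that the totally nonnegative wonderful compactification is a regular CW complex~\cite{HX26} and that the $m=4$ amplituhedron is a ball~\cite{Lam26}.

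\end{document}
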